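# Limit shapes and fluctuations of slowly driven sandpiles with granular mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional model of Head and Rodgers, in which particles of $N$ types are added to a sandpile one at a time. When the critical slopes are ordered by type, we solve the model for every $N$ and every composition. The pile converges to a convex polygon determined by $N$ quadratic equations. For a random feed the maximum distance from this polygon is bounded in probability, and we find the exact constant in its law of the iterated logarithm. We also construct a global solution for periodic mixing of two types, over an explicit range of parameters. The pile consists of an alternating core, whose slope we determine to within one lattice unit, and a pure toe that receives the excess of the more abundant type.

## I. Introduction

A heap built from a granular mixture is seldom uniform [1]. Grains that differ in size or roughness come to rest in different places, and between two vertical plates they can separate into distinct regions or into alternating layers [2]. One would like to predict both the shape of the heap and the location of each component from the rules that decide where a single grain stops.

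Two lines of work address this question. The first couples a rolling layer to a static pile [3]. Its extensions to binary mixtures give steady profiles in a silo and a mechanism for stratification [4–6]. The second treats surface transport as instantaneous. It includes the sandpile automaton [7], the variational model of Prigozhin [8], and the stochastic lattice model whose continuum limit was proved by Evans and Rezakhanlou [9]. These three concern a single material.

Head and Rodgers [10] introduced a slowly driven automaton for mixtures, with a critical slope $z_{\alpha\beta}$ for type $\alpha$ on top of type $\beta$. For two types they identified four classes of pile, and they obtained a global solution for one of them, the self-segregating class II. A continuum argument, assuming steady self-similar growth and equal proportions, gave the mean slope $\sqrt{z_{11}z_{22}}$. They noted that an equal-area construction gives the same answer. For the periodically mixed class I they gave a single-site analysis, and proposed treating an alternating pair as one particle with critical slope $\min(z_{12},z_{21})$. Larger $N$ was surveyed numerically. We know of no later solution of this model.

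In this paper we solve the segregating regime for arbitrary $N$ and arbitrary proportions, without assuming self-similarity, and we determine its fluctuations up to a bounded error. We then give a global solution in class I, which shows in what sense the composite particle picture holds.

The model is defined in Sec. II. The results are stated and proved in Sec. III, first for segregation and then for periodic mixing. Their consequences and limits are discussed in Sec. IV.

## II. The Model

The heights $h_i$, $i\ge1$, are initially zero. Let $z_i=h_i-h_{i+1}$ be the slope at site $i$, and let $\tau_i$ be the type of its top particle, with $\tau_i=0$ at an empty site. At each time $t=1,2,\dots$ a particle of type $\xi_t\in\{1,\dots,N\}$ enters at site 1. A particle of type $\alpha$ lands on the first site that is empty or has $z_i<z_{\alpha\tau_i}$. We say that it *passes* the earlier sites.

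The $z_{\alpha\beta}$ are positive integers with maximum $Z$, and $s_\alpha=z_{\alpha\alpha}$. Let $n_\alpha(t)$ count the particles of type $\alpha$ added up to time $t$. In a *random feed* the $\xi_t$ are independent and equal $\alpha$ with probability $p_\alpha>0$.

Three bounds hold for any feed. The rule gives $0\le z_i\le Z$. Only $O(\sqrt t)$ sites are occupied, since a particle reaches a new site only when all earlier slopes are positive. Finally, if site $i$ gains $\Delta$ particles in some time interval, then site $i+k$ gains at least $\Delta-kZ$. Summing over $k$,

$$0\le h_i(t)-h_i(u)\le\sqrt{2Z(t-u)}\qquad(u\le t).\tag{1}$$

## III. Results

### Class II and its extension to $N>2$

Put $\underline z_\alpha=\min_\beta z_{\alpha\beta}$ and $\bar z_\alpha=\max_{\beta\ge\alpha}z_{\alpha\beta}$. We call the mixture *ordered* if

$$\bar z_\alpha<\underline z_{\alpha+1}\qquad(1\le\alpha<N).\tag{2}$$

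Then $s_1<\dots<s_N$. For $N=2$ this is exactly the part of class II with $z_{12}<z_{21}$, where Ref. [10] found mixing to be confined to the boundary between the domains.

Set $s_0=0$ and $G_{\alpha\beta}=\min(s_\alpha,s_\beta)$ for $1\le\alpha,\beta\le N$. This matrix is positive definite, because $w^TGw=\sum_\gamma(s_\gamma-s_{\gamma-1})(\sum_{\beta\ge\gamma}w_\beta)^2$. The equations

$$w_\alpha a_\alpha=2p_\alpha,\qquad a=Gw,\tag{3}$$

have a unique positive solution, the minimiser of the strictly convex function $\frac12w^TGw-2\sum_\alpha p_\alpha\log w_\alpha$. (This is a standard matrix scaling problem [11].) For $A\in\mathbb R^N$ define

$$P_A(x)=\max\{0,\;A_1-s_1x,\;\dots,\;A_N-s_Nx\}.$$

The polygon $P_a$ has, from the wall outwards, facets of slope $s_N,\dots,s_1$ and width $w_N,\dots,w_1$. We describe the actual pile by its intercepts

$$A_\alpha(t)=\min_{i\ge1}\,[h_i(t)+s_\alpha i].$$

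**Theorem 1.** *Let the mixture be ordered, and let the feed be any sequence with $n_\alpha(t)/t\to p_\alpha>0$. Then $h_i(t)=P_{A(t)}(i)+O(1)$ uniformly in $i$ and $t$, and $A(t)/\sqrt t\to a$. The sites topped by type $\alpha$ form one interval, of length $w_\alpha\sqrt t+o(\sqrt t)$.*

**Theorem 2.** *For an ordered mixture and a random feed, put*

$$\Sigma_{\alpha\beta}=\tfrac12\min(s_\alpha,s_\beta)-\tfrac14a_\alpha a_\beta .$$

*There is a process $U(t)$, converging in law to a centred Gaussian vector with covariance $\Sigma$, such that almost surely $\limsup_t|A(t)-a\sqrt t-U(t)|$ is at most a constant depending only on the parameters. The deviation $R(t)=\max_i|h_i(t)-P_{a\sqrt t}(i)|$ is bounded in probability, and almost surely*

$$\limsup_{t\to\infty}\frac{R(t)}{\sqrt{2\log\log t}}=\max_\alpha\sqrt{\Sigma_{\alpha\alpha}} .\tag{4}$$

Both proofs rest on a deterministic rigidity property. Put $A_0=0$ and $C=2Z$.

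**Lemma 1.** *For an ordered mixture and any feed, $\tau_1\ge\tau_2\ge\cdots$ at all times, and*

$$A_\alpha\le h_j+s_\alpha j\le A_\alpha+C\qquad\text{whenever }\tau_j=\alpha .\tag{5}$$

*Proof.* Put $\bar z_0=0$. By induction on time, $z_i\le\bar z_{\tau_i}$. Indeed, if $\alpha$ lands on $\beta\ge\alpha$ the new slope is at most $z_{\alpha\beta}\le\bar z_\alpha$, and if it lands on $\beta<\alpha$ the new slope is at most $\bar z_\beta+1\le s_\alpha$. Hence $\alpha$ never passes a top of lower type, and it lands only where the slope is below $\bar z_\alpha$. Also

$$z_i\ge\underline z_\gamma-1\qquad\text{if }\tau_{i+1}=\gamma\ge1,\tag{6}$$

because that particle passed site $i$, and $z_i$ has not fallen since it landed. By (2), no type $\alpha<\gamma$ can then land at $i$. So the order of the tops is preserved.

The first inequality in (5) is the definition of $A_\alpha$, and the case $\alpha=0$ is trivial. Let $\tau_j=\alpha\ge1$. We must bound $h_j+s_\alpha j$ by $h_i+s_\alpha i+C$ for every $i$.

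For $i<j$, consider the moment just before the top particle of $j$ landed. A passed site $l$ had $z_l\ge s_\alpha$ if $\tau_l=\alpha$, and by (6) also if $\tau_{l+1}>\alpha$. At most one passed site is of neither kind, and its slope was at least 1. After the landing, therefore, $h_i-h_j\ge s_\alpha(j-i)-s_\alpha$. Since then $h_i$ can only have grown.

For $i>j$, it suffices to show that at most two sites $k\ge j$ have $z_k>s_\alpha$. Such a site has $\tau_k=\alpha$, and its top particle lies on one of type $\beta>\alpha$. Just before that $\beta$ landed, $z_{k-1}$ and $z_{k-2}$ were at least $\bar z_\alpha+1$, and both sites had tops of type at least $\beta$. Column $k$ has gained exactly two particles since. So from the first subsequent landing at $k-1$ onwards, $z_{k-1}\ge\bar z_\alpha$, and no $\alpha$ can land there.

If $\tau_{k-1}=\alpha$, it follows that column $k-1$ has gained just one particle. Then $z_{k-2}\ge\bar z_\alpha$ throughout, and so $\tau_{k-2}\ne\alpha$. Thus $k$ is one of the first two sites topped by $\alpha$. ∎

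*Proof of Theorem 1.* Lemma 1 gives $P_A(j)\le h_j\le P_A(j)+C$. Define

$$x_\alpha=\frac{A_\alpha-A_{\alpha-1}}{s_\alpha-s_{\alpha-1}},\qquad x_{N+1}=0,\qquad W_\alpha=x_\alpha-x_{\alpha+1}.$$

Then $W=G^{-1}A$, so the off-diagonal entries of $G^{-1}$ are nonpositive. Since $\min_i(h_i+si)$ is concave and nondecreasing in $s$, we have $W_\alpha\ge0$. Comparing (5) with $h_j\ge A_{\alpha\pm1}-s_{\alpha\pm1}j$ shows that the domain of type $\alpha$ is $[x_{\alpha+1},x_\alpha]$, up to $O(1)$ sites at each end.

Call $y+s_\alpha j$ the *level* of a type $\alpha$ particle at height $y$ in column $j$. When it lands, its level lies in $[A_\alpha,A_\alpha+C]$. During a time interval $(u,t]$, each column therefore receives at most $\Delta A_\alpha+C+1$ particles of type $\alpha$. A column that stays in the domain receives at least $\Delta A_\alpha-C$. The ends of the domain move by $O(1+|\Delta A|)$, and so

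$$\Delta n_\alpha=\big[W_\alpha(u)+O(|\Delta A|)\big]\Delta A_\alpha+O(\sqrt t).\tag{7}$$

By (1), the functions $A(\lfloor Tt\rfloor)/\sqrt T$ have locally uniform subsequential limits as $T\to\infty$. Each limit $\bar A$ is continuous, with $\bar A(0)=0$. By (7), $\bar A_\alpha$ has the right derivative $p_\alpha/(G^{-1}\bar A)_\alpha\in(0,\infty]$ at every time. In particular $\bar A_\alpha(t)>0$ for $t>0$.

Let $\rho(t)=\max_\alpha\bar A_\alpha(t)/a_\alpha$. At a maximising index, the signs of $G^{-1}$ give $(G^{-1}\bar A)_\alpha\ge\rho w_\alpha$. By (3), the right derivative of $\bar A_\alpha/a_\alpha$ is then at most $1/(2\rho)$. Hence $\rho^2\le t$. The same argument with the inequalities reversed gives $\min_\alpha\bar A_\alpha/a_\alpha\ge\sqrt t$. So $\bar A(t)=a\sqrt t$ for every limit, and $W(t)/\sqrt t\to w$. ∎

*Proof of Theorem 2.* We first sharpen (7). Take $t_0$ so large that $W_\alpha(u-1)\ge\frac12w_\alpha\sqrt u$ for all $u>t_0$ and all $\alpha$. We claim that for $t_0\le t\le2t_0$,

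$$A_\alpha(t)-A_\alpha(t_0)=\sum_{t_0<u\le t}\frac{\mathbf 1[\xi_u=\alpha]}{W_\alpha(u-1)}+O(1).\tag{8}$$

Group the terms by level. For $A_\alpha(t_0)+C<k\le A_\alpha(t)$, let $I_k$ be the interval of times in $[t_0,t]$ at which $k-C-1\le A_\alpha\le k$. Let $\omega_k$ be the increase of $\sum_\beta A_\beta$ over $I_k$.

Since $A_\alpha$ moves in unit steps, every type $\alpha$ particle of level $k$ in the sum lands during $I_k$. By (5), each column that stays in the domain throughout $I_k$ receives exactly one of them. Their number is thus $W_\alpha(u)+O(1+\omega_k)$ for any $u\in I_k$, and they contribute $1+O((1+\omega_k)/\sqrt{t_0})$ to the sum. Each time lies in at most $C+2$ of the $I_k$, so $\sum_k(1+\omega_k)=O(\sqrt{t_0})$. Only $O(1)$ other levels occur, and each contributes $O(1)$. This proves (8).

What remains is the linearisation familiar from stochastic approximation [12]. Put

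$$\delta(t)=A(\lfloor t\rfloor)-a\sqrt t,\qquad D=\mathrm{diag}(p_\alpha/w_\alpha^2),\qquad B=DG^{-1},$$

and let $S(t)$ be the linear interpolation of $n(t)-pt$. Define the martingale

$$Y_\alpha(t)=\sum_{u\le t}\frac{S_\alpha(u)-S_\alpha(u-1)}{\max\{W_\alpha(u-1),\frac12w_\alpha\sqrt u\}} .$$

Expanding $1/W_\alpha$ in (8) and using (3) gives

$$\delta(t)-\delta(t_0)+\int_{t_0}^tB\delta\,\frac{du}{u}=Y(t)-Y(t_0)+O\big(1+\delta_*^2/\sqrt{t_0}\big),\tag{9}$$

where $\delta_*$ is the supremum of $|\delta|$ on $[t_0,2t_0]$.

The matrix $B$ is self-adjoint for the norm $\|x\|^2=x^TD^{-1}x$. Its off-diagonal entries are nonpositive and $Ba=a/2$, so by the Perron–Frobenius theorem its least eigenvalue is $1/2$. Suppose that for some function $g$ the left side of (9), with $g$ in place of $\delta$, is $O(\epsilon)$ on $[t_0,2t_0]$. Variation of constants then gives

$$\|g(t)\|\le(t_0/t)^{1/2}\|g(t_0)\|+O(\epsilon).\tag{10}$$

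Take $t_0=2^k$. By Azuma's inequality and the Borel–Cantelli lemma, the martingale term in (9) is almost surely $O(\sqrt{\log t_0})$. Theorem 1 gives $\delta_*^2/\sqrt{t_0}=o(\delta_*)$. Hence (10) gives $\delta_*=O(\|\delta(t_0)\|+\sqrt{\log t_0})$ and

$$\|\delta(2t_0)\|\le\tfrac34\|\delta(t_0)\|+O(\sqrt{\log t_0}).$$

Therefore $\delta(t)=O(\sqrt{\log t})$, and the error term in (9) is $O(1)$.

Let $\hat w=\mathrm{diag}(w_\alpha)$. The martingale $Y(t)-\int_0^tu^{-1/2}\hat w^{-1}dS(u)$, taken at integer times, has bounded increments, and its $u$-th increment is now eventually $O(\sqrt{\log u}/u)$. Its conditional variances are summable, so it converges almost surely. Define

$$U(t)=t^{-1/2}\int_0^t(u/t)^{B-1/2}\,\hat w^{-1}dS(u).$$

This solves $dU=-BU\,dt/t+t^{-1/2}\hat w^{-1}dS$. Applying (10) to $g=\delta-U$ with $\epsilon=O(1)$ proves the asserted bound on $\delta-U$.

The entries of $v^{B-1/2}$ have bounded variation on $[0,1]$. So $U(t)$ is a fixed continuous linear functional of the path $v\mapsto S(tv)/\sqrt t$. The steps of $\hat w^{-1}S$ have covariance $D-\frac14aa^T$. By Donsker's theorem, $U(t)$ converges in law to a centred Gaussian vector with covariance

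$$\int_0^1v^{B-1/2}\big(D-\tfrac14aa^T\big)v^{B^T-1/2}\,dv=(2B)^{-1}D-\tfrac14aa^T=\Sigma .$$

Here we used $DB^T=BD$ and $Ba=a/2$.

Strassen's theorem [13] states that the paths $S(t\,\cdot)/\sqrt{2t\log\log t}$ are almost surely relatively compact, and that their limit set is the Cameron–Martin unit ball of the limiting Brownian motion. The maximum of a continuous linear functional on this ball is its standard deviation under that motion. Thus $\limsup|U_\alpha(t)|/\sqrt{2\log\log t}=\sqrt{\Sigma_{\alpha\alpha}}$.

Finally, $R(t)=\max_\alpha|\delta_\alpha(t)|+O(1)$ for large $t$. The upper bound follows from the definition of $P_A$, and the lower bound from evaluating at the middle of each facet. The remaining claims follow. ∎

For $N=2$, Eq. (3) shows that the mean slope $\bar s=a_2/(w_1+w_2)$ is the positive root of

$$p_1\bar s^{\,2}+(p_2-p_1)z_{11}\bar s-p_2z_{11}z_{22}=0 .\tag{11}$$

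At $p_1=p_2$ this gives the value $\sqrt{z_{11}z_{22}}$ of Ref. [10], and the constant in (4) is $\frac12(z_{22}-\sqrt{z_{11}z_{22}})^{1/2}$.

### Class I

Now let $N=2$, with a random feed, and assume

$$z_{12}\ne z_{21},\qquad m:=\min(z_{12},z_{21})\ge\mu+3,\qquad\mu:=\max(s_1,s_2).\tag{12}$$

We label the types so that $m=z_{12}$, and impose no order on $s_1$ and $s_2$. Let $\theta=|p_1-p_2|$. Let $\sigma$ be $s_\alpha$ for the majority type, taking either type if $\theta=0$. Call a particle *like* if it lands on its own type or on the floor, and *unlike* otherwise.

For $k>\sigma$, let $(X_k,L_k)$ be the unique solution with $0<X\le L$ of

$$\sigma L(L-X)=2\theta,\qquad\sigma L^2+(k-\sigma)X^2=2 .\tag{13}$$

For $\theta>0$ these are Eqs. (3) for two types with slopes $\sigma,k$ and proportions $\theta,1-\theta$.

**Theorem 3.** *Under (12), the following hold almost surely.*

*(i) The numbers of like particles of types 1 and 2 at time $t$ are $(p_1-p_2)^+t$ and $(p_2-p_1)^+t$, up to errors $O(t^{7/8}\log t)$.*

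*(ii) The profiles $t^{-1/2}h_{\lfloor x\sqrt t\rfloor+1}(t)$ are precompact in the uniform norm. Every limit has slope between $m$ and $m+1$ on a core $[0,X]$, has slope $\sigma$ on a toe $[X,L]$, and vanishes beyond $L$. Moreover*

$$L_{m+1}\le L\le L_m,\qquad(m-\sigma)X^2\le2-\sigma L^2\le(m+1-\sigma)X^2,$$

*and $X=L$ if $\theta=0$. In the scaling limit, unlike particles land only on the core and like particles only on the toe.*

A site topped by 1 has slope at most $m<z_{21}$, so *type 2 never passes it*. All slopes are at most $m+1$. Call a site *unsaturated* if $z_i<m$. Only particles of the same type as its top can pass such a site.

Define $y_i=z_i-1$ if sites $i$ and $i+1$ are occupied and have different tops, and $y_i=z_i$ otherwise. Call the site *low* if $y_i\le\mu$. Low sites are unsaturated. A landing at $i$ changes only $y_i$ and $y_{i-1}$, as follows.

* **(a)** A like particle $\alpha$ raises $y_i$ by one, to at most $s_\alpha$. An unlike particle does not lower $y_i$.
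* **(b)** If the particle $\alpha$ has the type $\tau_{i-1}$, then afterwards $y_{i-1}\ge s_\alpha-1$. Here $y_{i-1}$ falls by one if the particle is like, and is unchanged if it is unlike.
* **(c)** Otherwise a 1 has passed a site with $z_{i-1}\ge m$, and $y_{i-1}\ge m-2>\mu$ both before and after.

In particular, $\min(y_i,\mu+1)$ decreases only when a like particle lands at $i+1$.

**Lemma 2.** *For any feed, up to time $T$ there are $O(\sqrt T)$ status changes, meaning that a site becomes low or ceases to be low. For $1\le K\le\sqrt T$, at most $O(K^{1/2}T^{3/4})$ like particles pass $K$ or fewer low sites.*

*Proof.* Let $\lambda_i$ count the like particles at $i$, and let $d_i$ count the times that $i$ becomes low. The quantity $\min(y_i,\mu)$ starts at zero and rises by one with each like particle at $i$. It can fall, by one, only with a like particle at $i+1$, and $d_i$ of those particles leave it unchanged. Hence $\lambda_i-(\lambda_{i+1}-d_i)\le\mu$. Summing over the occupied sites gives $\sum_id_i=O(\sqrt T)$, which proves the first claim.

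The like particles in the second claim land in the set of the first $K+1$ low sites. A status change brings at most one new site into this set. So sites make $O(\sqrt T)$ stays in the set, of total duration $(K+1)T$. By (1), a site gains $O(\sqrt d)$ particles during a stay of duration $d$. The Cauchy–Schwarz inequality completes the proof. ∎

Fix a horizon $T$. Put $\ell=\lceil T^{1/4}\rceil$, $K=3\ell+1$ and $E=T^{7/8}\log T$. Call a particle *far* if it passes more than $K$ unsaturated sites.

**Lemma 3.** *Almost surely, part (i) of Theorem 3 holds, and only $O(E)$ unlike particles of type 2 up to time $T$ are far.*

*Proof.* Divide time into blocks of length $\ell$. At the start of a block, let $J$ be the $(2\ell+1)$-th unsaturated site. Each particle alters at most two sites, so one of these $2\ell+1$ sites is unaltered throughout the block. Therefore at most one type passes $J$ during the block. Also $[1,J]$ never contains more than $K$ unsaturated sites during the block, so every far particle passes $J$.

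Suppose type 2 passes $J$, and consider the stretch of time from its first passage to its last. At both ends, all of $[1,J]$ is topped by 2. Unlike particles alternate in type within a column, so equally many of each type land in $[1,J]$ during the stretch. The number of 2's passing $J$ is therefore at most $\Delta n_2-\Delta n_1$ plus the number of like particles landing in $[1,J]$.

By Hoeffding's inequality and the Borel–Cantelli lemma,

$$\Delta n_2-\Delta n_1\le(p_2-p_1)^+\ell+O(\sqrt{\ell\log T})$$

for all such stretches. Like particles that are not far number $O(T^{7/8})$ in total, by Lemma 2. Summing over blocks,

$$\#\{\text{far particles of type 2}\}\le(p_2-p_1)^+T+O(E).\tag{14}$$

Let $\Lambda_\alpha$ count the like particles of type $\alpha$. Alternation within columns gives

$$\Lambda_2-\Lambda_1=n_2-n_1+O(\sqrt T)=(p_2-p_1)T+O(E).$$

Hence $\Lambda_2\ge(p_2-p_1)^+T-O(E)$, and all but $O(E)$ of these particles are far. They exhaust the bound (14) up to $O(E)$, which proves both claims. ∎

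*Proof of Theorem 3(ii).* Rescale sites and heights by $\sqrt T$, and time by $T$. By (1) and the bound on slopes, any sequence $T\to\infty$ has a subsequence along which the profile converges uniformly to a continuous function $H(x,t)$, $0\le t\le1$. It has area $t$ and slope at most $m+1$.

Place a mass $1/T$ at the rescaled site and time of each landing. We may assume that the like and unlike particles have limiting measures $\nu_{\rm l}$ and $\nu_{\rm u}$. Their sum is $dx\,d_tH$. By (i), $\nu_{\rm l}$ has time marginal $\theta\,dt$ and comes entirely from the majority type.

*Step 1: slopes to the left of a landing.* Unlike particles of type 2 account for half of $\nu_{\rm u}$ in every region, by alternation. By Lemma 3, all but $o(T)$ of them pass only $o(\sqrt T)$ unsaturated sites. So if $(x,t)\in\operatorname{supp}\nu_{\rm u}$, then $H(\cdot,t)$ has slope at least $m$ on $[0,x]$. A majority particle passes only slopes of at least $\sigma$. So the same statement holds for $\nu_{\rm l}$, with $\sigma$ in place of $m$.

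Given $H(x,t)>0$, let $u$ be the first time at which $H(x,u)=H(x,t)$. By continuity, $(x,u)$ belongs to one of the two supports. Heights only grow, so for $x'<x$,

$$H(x',t)-H(x,t)\ge\sigma(x-x'),\tag{15}$$

and $\sigma$ can be replaced by $m$ if $(x,u)\in\operatorname{supp}\nu_{\rm u}$. Let $L(t)$ be the right end of the support of $H(\cdot,t)$. Then $H(x,t)+\sigma x$ is nonincreasing on $[0,L(t)]$, and $L$ is continuous by (1) and (15).

If $\theta=0$ then $\nu_{\rm l}=0$, and the slope is at least $m$ throughout. Computing the area gives (ii). From now on let $\theta>0$.

*Step 2: like particles land on the toe.* We claim that

$$H(x,t)\le\sigma(L(t)-x)^+\qquad\text{on }\operatorname{supp}\nu_{\rm l}.\tag{16}$$

Take a box of side $\eta$ around a point of the support. For some $c>0$ it contains at least $2cT$ like majority particles when $T$ is large. By Lemma 2, we can choose $\epsilon>0$ so that $cT$ of them pass more than $2\epsilon\sqrt T$ low sites. We can also divide the time range of the box into $O(1/\epsilon)$ epochs, each with at most $\epsilon\sqrt T$ status changes.

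Some column $j$ then receives at least $c'\sqrt T$ of these particles within one epoch, where $c'>0$ does not depend on $T$. At least $\epsilon\sqrt T$ sites to the left of $j$ stay low throughout that epoch.

Consider the sequence of particles that land at or beyond $j$ during the epoch. Whenever a 1 is followed by a 2 in this sequence, all those low sites have received an unlike 2 in between. All but $K+1$ of these 2's are far. By Lemma 3, the sequence changes type only $O(E/\sqrt T)=o(\sqrt T)$ times.

Now build a chain backwards in time, starting from the last of our $c'\sqrt T$ particles in column $j$:

* From a like particle in column $l$, move to the particle that was then on top of column $l+1$. The height drops by at most $s_\alpha$, where $\alpha$ is the type of the like particle.
* From an unlike particle, move to the particle beneath it. The height drops by one.

Stop at an empty column, or at a particle that landed before the epoch. We show that the quantity (height) $+\,\sigma\times$ (column) drops by at most $o(\sqrt T)$ from the start of the chain to any point of it.

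If $\sigma=\mu$, steps of the first kind do not lower this quantity. Each step of the second kind, except possibly the last, spans a change of type in the sequence above. These steps occupy disjoint time intervals, so there are $o(\sqrt T)$ of them.

If $\sigma<\mu$, the chain contains only like majority particles, so the quantity never drops. To see this, let such a particle land at $l$, so that $y_l<\sigma$ just before. Suppose the top of column $l+1$ is not a like majority particle. Then a minority particle has landed at $l+1$, with no like particle landing there afterwards. By (b) and (c) it left $y_l\ge\mu-1\ge\sigma$, and this bound cannot have been lost since. That is a contradiction.

Pass to a further subsequence. Let $(x',t')$ be the limiting start of the chain, $k\ge x'$ its limiting final column, and $u$ the limiting start of the epoch. Then

$$H(x',u)+c'+\sigma x'\le H(x',t')+\sigma x'\le H(k,u)+\sigma k .$$

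By (15), this forces $k>L(u)$. The chain therefore visits the column $\max(x',L(u))$, where its height is at most $\sqrt{2Z\eta}$ by (1). Hence

$$H(x',t')\le\sqrt{2Z\eta}+\sigma(L(u)-x')^+ .$$

Letting $\eta\to0$ proves (16).

*Step 3: the shape.* Let $X(t)$ be the least $x$ with $H(x,t)=\sigma(L(t)-x)$. By (15), this equality holds on all of $[X,L]$. For $x<X(t)$, Eq. (16) excludes the point $(x,u)$ of Step 1 from $\operatorname{supp}\nu_{\rm l}$. So the slope on $[0,X]$ is at least $m$, and

$$(m-\sigma)(X-x)^+\le H-\sigma(L-x)^+\le(m+1-\sigma)(X-x)^+ .$$

It follows that $X(t)$ is continuous. Integrating over $x$,

$$(m-\sigma)X^2\le2t-\sigma L^2\le(m+1-\sigma)X^2 .\tag{17}$$

By Step 1, $\nu_{\rm u}$ is supported in $x\le X(t)$. By (16), $\nu_{\rm l}$ is supported in $X(t)\le x\le L(t)$.

The like material added during a short interval $(u,t]$ thus fills a strip of thickness $\sigma[L(t)-L(u)]$ and width $L(u)-X(u)+o(1)$. Its area is $\theta(t-u)$. So $L$ has the right derivative

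$$L'=\frac{\theta}{\sigma(L-X)}\in(0,\infty].$$

Whenever $L(t)>L_m\sqrt t$, Eqs. (13) and (17) give $X(t)<X_m\sqrt t$, and therefore $L'<L_m/(2\sqrt t)$. Since $L(0)=0$, we conclude that $L(t)\le L_m\sqrt t$ at all times. The other half of (17) gives $L(t)\ge L_{m+1}\sqrt t$ in the same way. Taking $t=1$ completes the proof. ∎

## IV. Discussion

The shape of an ordered pile depends on only $N$ of the $N^2$ critical slopes, together with the composition. Equation (3) says that the triangle joining the foot of the wall to facet $\alpha$ has area $p_\alpha$. This extends the equal-area construction of Ref. [10] to any number of types, and Theorem 1 shows that the dynamics selects it for every feed with those frequencies. Conversely, any unit-area polygon with these slopes and positive widths is obtained by choosing $p_\alpha=w_\alpha a_\alpha/2$.

The pile is also very rigid. The feed fluctuates by about $\sqrt t$ particles, but these are spread over about $\sqrt t$ sites, so the height error stays of order one as the pile grows. The Gaussian term in Theorem 2 has the same order as the lattice error. We therefore do not claim a Gaussian limit for the integer heights themselves, although that term does fix the exact constant in (4).

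Theorem 3 confirms, to within one unit, the composite slope proposed in Ref. [10]. It also qualifies the numerical observation there that the pile is insensitive to the proportions of the types. Under (12), the mixed core takes the two types in equal amounts whatever the feed. Any imbalance puts a fraction $|p_1-p_2|$ of the particles into pure deposits at the toe.

Several cases remain open. We have not determined the core slope within $[m,m+1]$, nor shown that it converges. Condition (12) omits part of class I, including $z_{12}=z_{21}$ and the example in Fig. 2 of Ref. [10], which has $m=\mu+2$. Our results also do not cover class II with $z_{21}\le z_{12}$, or the two stratified classes.

## References

[1] H. M. Jaeger and S. R. Nagel, Science **255**, 1523 (1992).

[2] H. A. Makse, S. Havlin, P. R. King and H. E. Stanley, Nature **386**, 379 (1997).

[3] J.-P. Bouchaud, M. E. Cates, J. Ravi Prakash and S. F. Edwards, J. Phys. I France **4**, 1383 (1994).

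[4] T. Boutreux and P.-G. de Gennes, J. Phys. I France **6**, 1295 (1996).

[5] H. A. Makse, Phys. Rev. E **56**, 7008 (1997); cond-mat/9809424.

[6] P. Cizeau, H. A. Makse and H. E. Stanley, Phys. Rev. E **59**, 4408 (1999); cond-mat/9809430.

[7] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. A **38**, 364 (1988).

[8] L. Prigozhin, Eur. J. Appl. Math. **7**, 225 (1996).

[9] L. C. Evans and F. Rezakhanlou, Commun. Math. Phys. **197**, 325 (1998).

[10] D. A. Head and G. J. Rodgers, Phys. Rev. E **56**, 1976 (1997); cond-mat/9703025.

[11] A. W. Marshall and I. Olkin, Numer. Math. **12**, 83 (1968).

[12] M. Pelletier, Stoch. Proc. Appl. **78**, 217 (1998).

[13] V. Strassen, Z. Wahrsch. Verw. Gebiete **3**, 211 (1964).
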